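\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ii}{\mathfrak i}
\newcommand{\dd}{\mathfrak d}
\newcommand{\DD}{\mathfrak D}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\NS}{NS}

\begin{document}
\title[Powers of Salem numbers on projective K3 surfaces]{On powers of Salem numbers and automorphisms of projective K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

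\begin{abstract}
Let $\lambda$ be a Salem number of degree $d\leq 20$. By a theorem of Brandhorst, some power of $\lambda$, with an exponent depending on $\lambda$, is the dynamical degree of an automorphism of a complex projective K3 surface. We prove that there is an absolute constant $k_0$ such that $\lambda^k$ has this property for every $k\geq k_0$ (every even $k\geq k_0$ if $d=20$), unless $d\in\{6,14\}$ and $\QQ(\lambda)/\QQ(\lambda+\lambda^{-1})$ is unramified at all finite primes. In that case we determine the least exponent up to a bounded factor. We show that it is unbounded if Schinzel's hypothesis holds.
\end{abstract}
\maketitle

\section{Introduction}
This note concerns the problem of deciding which numbers are dynamical degrees of automorphisms of projective K3 surfaces. A \emph{Salem number} is a real algebraic integer $\lambda>1$ that is conjugate to $\lambda^{-1}$ and whose other conjugates, if any, lie on the unit circle. We say that $\lambda$ is \emph{realized} if it is the spectral radius of the action on $H^2(X,\ZZ)$ of an automorphism of a complex projective K3 surface $X$. Every such spectral radius greater than $1$ is a Salem number of degree at most $20$ (see \cite{mcmullen16}).

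Conversely, Brandhorst \cite{brandhorst} proved that every Salem number of degree at most $20$ has a realized power. We ask which exponents occur, and whether they can be chosen independently of $\lambda$. Put
\[K:=\QQ(\lambda),\qquad F:=\QQ(\lambda+\lambda^{-1}).\]
We call $\lambda$ \emph{exceptional} if its degree is $6$ or $14$ and $K/F$ is unramified at all finite primes.

\begin{theorem}\label{main}
There is an effectively computable absolute constant $k_0$ with the following property. Let $\lambda$ be a Salem number of degree $d\leq 20$ which is not exceptional, and let $k\geq k_0$.

a) If $d\leq 18$, then $\lambda^k$ is realized.

b) If $d=20$ and $k$ is even, then $\lambda^k$ is realized.
\end{theorem}

For non-projective surfaces the realization problem is a question on the existence of lattice isometries. It was studied by Gross and McMullen \cite{gm}, Bayer-Fluckiger and Taelman \cite{bt}, Bayer-Fluckiger \cite{bayer} and Takada \cite{takada}. In the projective case the isometry must in addition preserve a Weyl chamber of a hyperbolic lattice. McMullen \cite{mcmullen16} expressed this condition in terms of roots and realized several small Salem numbers, among them Lehmer's number. In \cite{brandhorst} the condition is met by twisting a lattice by a large prime. The isometry then has to be raised to a power that acts trivially on the new discriminant group. Thus one obtains the multiples of one exponent, which depends on $\lambda$.

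The exceptional numbers behave differently. For such a number, let $j(\lambda)$ be the least $j\geq1$ such that $\lambda^j-1$ is divisible by a prime of $F$ that is inert in $K$.

\begin{theorem}\label{thm-exceptional}
a) Let $\lambda$ be exceptional. Then $\lambda^{j(\lambda)k}$ is realized for every $k\geq k_0$, whereas $\lambda^k$ is not realized for $1\leq k<j(\lambda)/60$.

b) Assume Schinzel's hypothesis (H). Then $j(\lambda)$ is unbounded on the set of exceptional Salem numbers of degree $6$. In particular, no single exponent works for all Salem numbers of degree $6$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm-exceptional}.b is the only conditional statement in this note. We do not know an unconditional proof. We have not computed $k_0$, and we do not solve the realization problem for $k=1$. In Section~\ref{sec-examples} we show that Theorem~\ref{main}.a fails for $k=1$ for infinitely many $\lambda$, and that the parity condition in Theorem~\ref{main}.b cannot be dropped.
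\end{remark}

The proof of Theorem~\ref{main} has two steps. First, by equivariant gluing as in \cite{gm,mcmullen16}, we construct an isometry $g$ of the K3 lattice with spectral radius $\lambda$ (or $\lambda^2$ if $d=20$), paying no attention to chambers. The roots that prevent $g^k$ from preserving a chamber form at most $k\lambda^C$ orbits. Then we replace the lattice by a $g^k$-invariant neighbor in the sense of Kneser \cite{kneser}. The modulus of the neighbor is taken from the divisors of $\lambda^k\pm1$, so no further power is needed. By Baker's theorem it is about $\lambda^{k/20}$ or larger, and therefore a random neighbor loses all of these roots.

\begin{question}
What is the least admissible value of $k_0$?
\end{question}

\noindent
{\bf Notation:}
All Salem numbers have degree $d=2n\leq20$. The letter $C$ stands for effectively computable absolute constants, which may change from line to line. There are only finitely many such Salem numbers below $2$, so any absolute constant is at most $\lambda^C$.

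\section{Preliminaries}

\subsection*{Basic notation}
Let $S$ be the minimal polynomial of $\lambda$ and let $t$ be that of $\tau:=\lambda+\lambda^{-1}$. Every power $\lambda^k$, $k\geq1$, is a Salem number that generates $K$. The field $F$ is totally real, and exactly $n-1$ of its real places become complex in $K$. We write $x\mapsto\bar x$ for the involution of $K/F$, and $\dd$ (resp.\ $\DD$) for the different of $F/\QQ$ (resp.\ $K/F$). Since $\lambda$ is a root of $x^2-\tau x+1$, we have
\begin{equation}\label{eq-different}
\DD\mid\lambda^2-1 .
\end{equation}
The ideals $(\lambda^k\pm1)$ are stable under the involution. The words split, inert and ramified refer to finite primes of $F$ and the extension $K/F$.

\subsection*{Lattices}
A \emph{root} is a vector of square $-2$. A \emph{K3 lattice} is an even unimodular lattice of signature $(3,19)$. The discriminant group $L^\vee/L$ of an even lattice $L$ carries the forms $Q(x)=(x,x)/2$ and $b(x,y)=(x,y)$ with values in $\QQ/\ZZ$. Even overlattices of $L$ correspond to isotropic subgroups $H$, and their discriminant groups are $H^\perp/H$.

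Every even lattice is contained in a maximal one, and the maximal even lattices of a rational quadratic space form one genus (see \cite{omeara}). Hence
\begin{equation}\label{eq-maximal}
\begin{gathered}
\text{every even lattice in the rational span of a K3 lattice}\\
\text{is contained in a K3 lattice.}
\end{gathered}
\end{equation}

\subsection*{Ideal lattices}
For $a\in F^\times$ let $V_a$ be the space $K$ with the form $(x,y)=\Tr_{K/\QQ}(ax\bar y)$. Multiplication by $\lambda$ is an isometry. The signature is $(1,d-1)$ if and only if $a$ is negative at the $n-1$ real places that become complex. In that case we call $V_a$ \emph{Lorentzian}.

Let $\ii$ be $\OO_F$ or an inert prime. A fractional ideal $M\subset V_a$ is an \emph{ideal lattice of level $\ii$} if $a\Nm_{K/F}(M)\,\dd=\ii$. Such a lattice is even, and
\begin{equation}\label{eq-dual}
M^\vee=(\ii\DD)^{-1}M .
\end{equation}
The lattice $M\otimes\ZZ_p$ is the orthogonal sum of the completions $M_\pp$ at the primes $\pp\mid p$ of $F$.

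At a place of $F$ that does not split in $K$, the local norms have index $2$. We call the coset of $a$ its \emph{class} at that place. If $\pp$ is ramified, this class determines $M_\pp$ together with the action of $\OO_K$. If $\pp$ is moreover odd, one passes to the other class by multiplying $a$ by a local unit that is a non-square modulo $\pp$.

\begin{lemma}\label{lem-ideal}
a) Suppose that $\pp_0$ is ramified. Then there is a Lorentzian ideal lattice of level $\OO_F$ with arbitrarily prescribed classes at the other ramified primes.

b) Suppose that no prime is ramified. Then $n$ is odd. If $d\equiv2\bmod 8$, there is a Lorentzian ideal lattice of level $\OO_F$. If $d\equiv6\bmod8$, there is one of level $\ii$ for every inert prime $\ii$.
\end{lemma}
\begin{proof}
A collection of classes, almost all trivial, comes from some $a\in F^\times$ if and only if the number of non-trivial classes is even \cite[\S71]{omeara}. The signature prescribes the classes at the real places. The space $V_a$ contains an ideal lattice of level $\ii$ if and only if $a\dd\ii^{-1}$ has even valuation at every inert prime, and this prescribes the classes at the inert primes. In a) we use $\pp_0$ to adjust the parity.

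In b) we have $n>1$. The class of $-1$ is non-trivial at exactly $n-1$ places, so $n$ is odd. A change of sign at one real place changes the parity. So there is an ideal lattice of level $\OO_F$ and of signature $(1,d-1)$ or $(3,d-3)$. It is even and unimodular, so the first signature occurs if and only if $d\equiv2\bmod8$. If $d\equiv6\bmod 8$, we correct the parity at $\ii$ instead.
\end{proof}

\subsection*{Neighbors}
\begin{lemma}\label{lem-neighbor}
Let $\Lambda$ be a K3 lattice, $h$ an isometry of $\Lambda$, and $q$ an odd positive integer. Let $w\in\Lambda$ be divisible by no prime factor of $q$, with $(w,w)\equiv0\bmod q^2$ and $hw\equiv w\bmod q\Lambda$. Put
\[\Lambda_w:=\{x\in\Lambda\mid (x,w)\equiv0\bmod q\},\qquad \Lambda':=\Lambda_w+\ZZ\, w/q .\]
Then $\Lambda'$ is an $h$-invariant K3 lattice.
\end{lemma}
\begin{proof}
The lattice $\Lambda'$ is even, and $\Lambda_w$ has index $q$ in both $\Lambda$ and $\Lambda'$. Thus $\Lambda'$ is unimodular. Clearly $h$ preserves $\Lambda_w$. Write $hw=w+qz$. Comparing squares, we get $(w,z)=-q(z,z)/2$. So $z=h(w/q)-w/q$ lies in $\Lambda_w$.
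\end{proof}

\section{Removing the obstructing roots}\label{sec-roots}

A \emph{model} for $\lambda$ consists of a K3 lattice $\Lambda$, an isometry $g$ of $\Lambda$, and a $g$-invariant orthogonal decomposition
\[\Lambda\otimes\QQ=V\oplus E\oplus W\]
with the following properties.
\begin{itemize}
\item[(i)] $V=V_a$ is Lorentzian, $g$ acts on $V$ as $\lambda$, and $\Lambda\cap V$ contains a fractional ideal $M$ with $(\lambda^2-1)M^\vee\subseteq M$.
\item[(ii)] $W$ has signature $(2,\dim W-2)$, and $g$ acts on $W$ as a sign $\varepsilon$. For every odd prime $p$ there is $z_p\in\Lambda\cap W$ with $p\nmid(z_p,z_p)$.
\item[(iii)] $\dim E\leq1$, and $g$ fixes every root of $\Lambda\cap E$.
\end{itemize}
This section is devoted to the following statement.

\begin{proposition}\label{prop-positive}
There is an effectively computable absolute constant $k_1$ such that, if $\lambda$ has a model, then $\lambda^k$ is realized for all $k\geq k_1$.
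\end{proposition}

Fix a model. Let $e_\pm\in V\otimes\RR$ be eigenvectors for $\lambda^{\pm1}$ with $(e_+,e_-)=1$. They are isotropic, and their orthogonal complement in $V\otimes\RR$ is negative definite. For $x\in V\oplus E$ we write
\[x=x_V+x_E,\qquad x_V=x_+e_++x_-e_-+x',\qquad x'\perp e_\pm .\]
Up to scalars, $x_\pm$ are the images of $x_V$ under the two real embeddings of $K$. In particular they are non-zero if $x_V\neq0$. Following \cite{mcmullen16}, we call a root $r\in\Lambda\cap(V\oplus E)$ \emph{obstructing} if $r_+r_-<0$. Note that $r_V\in M^\vee$.

\begin{lemma}\label{lem-count}
The obstructing roots form at most $\lambda^C$ orbits under $g$. For each of them, the index of $\ZZ[\lambda]r_V$ in $M^\vee$ is at most $\lambda^C$.
\end{lemma}
\begin{proof}
Define a Euclidean norm on $V\otimes\RR$ by $|x|^2=x_+^2+x_-^2-(x',x')$. Then $|(x,y)|\leq|x||y|$ and $|gx|\leq\lambda|x|$. By (i) we have
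\[|\det M|\leq|\Nm_{K/\QQ}(\lambda^2-1)|\leq\lambda^C .\]
For $0\neq x\in M^\vee$ let $i(x)$ be the index of $\ZZ[\lambda]x$ in $M^\vee$. The Gram determinant of $x,gx,\dots,g^{d-1}x$ equals $i(x)^2/\det M$. Therefore
\begin{equation}\label{eq-index}
1\leq i(x)^2\leq\lambda^C|x|^{2d}.
\end{equation}
In particular, distinct points of $M^\vee$ are at distance at least $\lambda^{-C}$.

If $r$ is obstructing, no term on the right of
\[-2=2r_+r_-+(r',r')+(r_E,r_E)\]
is positive. After applying a power of $g$ we have $\lambda^{-1}\leq|r_+/r_-|\leq\lambda$, and hence $|r_V|^2\leq2\lambda+2$. This leaves at most $\lambda^C$ possibilities for $r_V$, and $r_V$ determines $r_E$ up to sign. The bound on the index follows from \eqref{eq-index}.
\end{proof}

\begin{lemma}\label{lem-modulus}
Let $k\geq2$ and $\eta=\pm1$. There is an odd positive integer
\[q\geq\lambda^{k/20-C\log k}\]
with the following property. For each prime power $p^\nu>1$ that exactly divides $q$, there is a prime $\pp\mid p$ of $F$, coprime to $\lambda^2-1$, such that $(\lambda^k-\eta)M_\pp\subseteq p^\nu M_\pp$.
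\end{lemma}
\begin{proof}
Put $\beta:=\lambda^k-\eta$. A conjugate $\alpha$ of $\lambda$ on the unit circle is not a root of unity. It has degree at most $20$ and logarithmic height $(\log\lambda)/d$. The lower bound of Baker and W\"ustholz \cite{bw} for linear forms in $\log\alpha$ and $\log(-1)$ therefore gives $|\alpha^{2k}-1|\geq\lambda^{-C\log k}$. Hence
\begin{equation}\label{eq-baker}
|\Nm_{K/\QQ}(\beta)|\geq\lambda^{k-C\log k}.
\end{equation}

Let $\PP\mid p$ be a prime of $K$ dividing $2(\lambda^2-1)$. There is an absolute even integer $m$ such that $v_\PP(\lambda^m-1)>v_\PP(p)/(p-1)$ for all such $\PP$. Indeed, any even $m$ works for $p\geq23$, and for $p<23$ the order of $(\OO_K/p^2)^\times$ is bounded. The $\PP$-adic logarithm now yields
\[v_\PP(\beta)\leq v_\PP(\lambda^{mk}-1)=v_\PP(\lambda^m-1)+v_\PP(k).\]
So these primes contribute at most $\lambda^Ck^{20}$ to the norm of $\beta$.

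The remaining part of the ideal $(\beta)$ is stable under the involution, and by \eqref{eq-different} it is prime to $\DD$. Thus it equals $\qq\OO_K$ for an ideal $\qq$ of $\OO_F$, and $\Nm(\qq)^2\geq\lambda^{k-C\log k}$ by \eqref{eq-baker}. Put
\[\nu_p:=\max_{\pp\mid p}\big\lfloor v_\pp(\qq)/v_\pp(p)\big\rfloor,\qquad q:=\prod_pp^{\nu_p}.\]
Since $v_\pp(\dd)\geq v_\pp(p)-1$, the ideal $\qq$ divides $q\dd$. The norm of $\dd$ divides the discriminant of $t$, so it is at most $\lambda^C$. We obtain $q^d\geq\lambda^{k-C\log k}$, which proves the lemma.
\end{proof}

\noindent
{\bf Proof of Proposition~\ref{prop-positive}.}
Put $f:=g^k$, $\eta:=\varepsilon^k$ and $h:=\eta f$, so that $h$ is the identity on $W$. Take $q$ from Lemma~\ref{lem-modulus}. For each $p\mid q$ let $\nu$ and $\pp$ be as in that lemma. By (i), $M_\pp$ is a unimodular $\ZZ_p$-lattice of even rank, and $h$ acts trivially on $M_\pp/p^\nu M_\pp$.

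\subsection*{The choice of a neighbor}
Let $\Omega_p$ be the set of $v\in M_\pp$ such that $-(v,v)/(z_p,z_p)$ is the square of a unit. A non-degenerate quadratic form in $2l$ variables over $\FF_p$ takes each non-zero value at least $p^{2l-1}-p^{l-1}$ times. Thus, for the Haar probability measure on $M_\pp$, the set $\Omega_p$ has measure at least $\frac12(1-1/p)^2\geq2/9$. Choose $v_p\in\Omega_p$ independently and uniformly at random.

Let $r$ be an obstructing root. Let $p^{\mu}$ be the largest divisor of $p^\nu$ that divides the component of $r_V$ in $M_\pp$. Then $(r,v_p)\equiv0\bmod p^\nu$ with probability at most $\frac92p^{\mu-\nu}$. The group $M^\vee/\ZZ[\lambda]r_V$ surjects onto $M_\pp/p^\mu M_\pp$, so the product of the numbers $p^\mu$ is at most $\lambda^C$ by Lemma~\ref{lem-count}. Hence the condition
\begin{equation}\label{eq-survive}
(r,v_p)\equiv0\bmod p^\nu\quad\text{for all }p\mid q
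\end{equation}
holds with probability at most
\[\lambda^Cq^{-1}\prod_{p\mid q}\tfrac92\leq\lambda^Cq^{-1/2}.\]
Condition \eqref{eq-survive} depends only on the orbit of $r$ under $f$, and there are at most $k\lambda^C$ such orbits. By Lemma~\ref{lem-modulus} we have $k\lambda^Cq^{-1/2}<1$ once $k\geq k_1$, for an absolute constant $k_1$. So we can fix the vectors $v_p$ in such a way that no obstructing root satisfies \eqref{eq-survive}.

Choose $u_p\in\ZZ_p^\times$ such that $v_p+u_pz_p$ is isotropic, and choose $w\in\Lambda$ with
\[w\equiv v_p+u_pz_p\bmod p^{2\nu}\quad\text{for all }p\mid q .\]
Then $(w,z_p)$ is prime to $p$, and Lemma~\ref{lem-neighbor} gives an $f$-invariant K3 lattice $\Lambda'$. Put $N:=\Lambda'\cap(V\oplus E)$. If $x+cw/q\in N$ with $x\in\Lambda_w$ and $c\in\ZZ$, then pairing with $z_p$ shows that $p^\nu\mid c$ for all $p\mid q$. Thus $N\subseteq\Lambda_w$. Every root of $N$ therefore lies in $\Lambda$ and satisfies \eqref{eq-survive}, so it is not obstructing.

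\subsection*{The Torelli theorem}
We conclude as in \cite{mcmullen16}. Let $x:=e_++e_-$. A root $r\in N$ with $r_V\neq0$ satisfies $r_+r_->0$, so $r^\perp$ misses the segment from $x$ to $fx$. If $N\cap E$ contains a root $e$, then $fe=e$ by (iii), and we replace $x$ by $x+\delta e$ with $\delta>0$ small. The root hyperplanes are locally finite in the positive cone, so now none of them meets the segment from $x$ to $fx$. Hence $f$ preserves a Weyl chamber of $N$.

Choose an oriented positive plane in $W\otimes\RR$ that lies in no proper rational subspace. By the surjectivity of the period map it is the period of a K3 surface $X$, marked by $\Lambda'$, with $\NS(X)=N$. As $N$ contains vectors of positive square, $X$ is projective. After changing the marking by a sign and reflections, our chamber is the ample cone. Since $f$ acts on $W$ as a sign, it is a Hodge isometry. By the strong Torelli theorem (see \cite{huybrechts}) it is induced by an automorphism of $X$. Its spectral radius is $\lambda^k$.
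\hfill$\Box$

\section{The construction of models}\label{sec-models}

Here we construct the models and prove Theorem~\ref{main}.

\begin{lemma}\label{lem-extend}
Let $d\leq18$, let $V=V_a$ be Lorentzian, and let $E$ be zero or a negative definite line. Let $g$ act as $\lambda$ on $V$ and as a sign on $E$. Suppose that $L$ is a $g$-invariant even lattice of full rank in $V\oplus E$, and that $g$ acts on $L^\vee/L$ as a sign $\varepsilon$. Then $g$ extends to an isometry of a K3 lattice $\Lambda\supset L$ such that $W:=(V\oplus E)^\perp$ satisfies {\rm(ii)}.
\end{lemma}
\begin{proof}
By the Hasse--Minkowski theorem $V\oplus E$ embeds in the rational span of a K3 lattice, because the codimension is at least $3$. Let $T$ be a maximal even lattice in the complement $W$. By \eqref{eq-maximal} there is a K3 lattice $\Lambda\supseteq L\oplus T$. Extend $g$ by $\varepsilon$ on $W$. Then $(g-\varepsilon)\Lambda\subseteq(g-\varepsilon)L^\vee\subseteq L$, so $g$ preserves $\Lambda$.

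Suppose that an odd prime $p$ divides $(x,x)$ for all $x\in T$. Then $(x,x)/p$ has a non-trivial zero $x$ modulo $p$, since $T$ has rank at least $3$. The lattice $T+\ZZ\,x/p$ is even, which contradicts the choice of $T$.
\end{proof}

The next lemma takes care of the prime $2$.

\begin{lemma}\label{lem-two}
Let $A$ be a discriminant form on a finite $2$-group, and let $\sigma$ be an isometry with $\sigma^2=1$. Let $A'$ be the $2$-part of the discriminant form of $\langle-4c\rangle$, where $c$ is odd. Then at least one of $(A,\sigma)$ and $(A\oplus A',\sigma\oplus(-1))$ has an invariant isotropic subgroup $H$ such that the action on $H^\perp/H$ is trivial.
\end{lemma}
\begin{proof}
We may assume that $A$ has no non-zero invariant isotropic subgroup. Let $I:=(\sigma-1)A$. For $z=(\sigma-1)x$ we have $\sigma z=-z$ and $Q(z)=-b(x,z)$. If $z$ has order $2$, then it is invariant and $2Q(z)=0$, so $Q(z)=1/2$. If $z$ had order $4$, we would get $Q(2z)=4Q(z)=0$, which has just been excluded. Thus $2I=0$, and $I\subseteq\ker(\sigma-1)=I^\perp$. It follows that $Q$ is additive on $I$, and hence $|I|\leq2$.

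If $I=0$ we are done. Otherwise $I=\{0,y\}$ with $Q(y)=1/2$ and $\ker(\sigma-1)=y^\perp$. The same holds for the isometry $-1$ of $A'\cong\ZZ/4\ZZ$ and its element $y'$ of order $2$. So we can take $H=\{0,y+y'\}$.
\end{proof}

\begin{proposition}\label{prop-18}
If $d\leq18$ and $\lambda$ is not exceptional, then $\lambda$ has a model.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem-ideal} there is a Lorentzian ideal lattice $M$ of level $\OO_F$. By \eqref{eq-different} and \eqref{eq-dual}, $\lambda^2$ acts trivially on $M^\vee/M$. The odd part of $M^\vee/M$ is the orthogonal sum of one copy of $\OO_F/\pp$ for each odd ramified prime $\pp$, and $\lambda$ acts on each copy as $1$ or $-1$. We distinguish two cases.

\smallskip\noindent
\emph{The sign $-1$ does not occur.} Apply Lemma~\ref{lem-two} to the $2$-part of $M^\vee/M$, with $\sigma=\lambda$ and $c=1$. We obtain an invariant even overlattice $L$ of $(M,\lambda)$ or of $(M\oplus\langle-4\rangle,\lambda\oplus(-1))$ with trivial action on $L^\vee/L$. Lemma~\ref{lem-extend} with $\varepsilon=1$ gives (i) and (ii). Condition (iii) holds because $\langle-4\rangle\otimes\QQ$ contains no vector of square $-2$.

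\smallskip\noindent
\emph{The sign $-1$ occurs at some odd ramified prime $\pp_0$.} For an odd prime $p$, let $A_p^+$ be the subgroup of the $p$-part of $M^\vee/M$ on which $\lambda$ acts trivially. Its dimension over $\FF_p$ does not depend on $M$. Let $c$ be the product of the primes for which this dimension is odd. We use Lemma~\ref{lem-ideal}.a to choose $M$ more carefully.

First fix any classes at the ramified primes above $2$. They determine the $2$-part of $M^\vee/M$, to which we apply Lemma~\ref{lem-two} with $\sigma=-\lambda$. Put $E_0:=\langle-2c\rangle$ if the first alternative of that lemma holds, and $E_0:=\langle-4c\rangle$ otherwise. Let $g:=\lambda\oplus1$ on $M\oplus E_0$. In both cases there is an invariant even overlattice such that $g$ acts as $-1$ on the $2$-part of its discriminant group.

Now let $p$ be odd with $A_p^+\neq0$. On a summand $\OO_F/\pp$ of $A_p^+$ the bilinear form is $\frac1p\Tr(uxy)$ for some $u\in(\OO_F/\pp)^\times$. Changing the class at $\pp$ multiplies $u$ by a non-square. This multiplies the determinant of $A_p^+$ by the norm of that element, which is a non-square in $\FF_p$. The sum of $A_p^+$ and the $p$-part of $E_0^\vee/E_0$ has even dimension. So we can choose the classes such that, for every odd $p$, this sum has an isotropic subspace of half the dimension. These subspaces are fixed by $g$.

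Passing to the corresponding overlattice, we obtain $L\supseteq M\oplus E_0$ such that $g$ acts as $-1$ on $L^\vee/L$. Lemma~\ref{lem-extend} with $\varepsilon=-1$ gives (i) and (ii). Condition (iii) holds because $g$ is the identity on $E_0$.
\end{proof}

\begin{proposition}\label{prop-20}
If $d=20$, then $\lambda^2$ has a model.
\end{proposition}
\begin{proof}
Since $n$ is even, Lemma~\ref{lem-ideal} shows that there is a ramified prime $\pp_0$, say above $p_0$. Put $\Delta:=\Nm(\DD)$. Every Lorentzian ideal lattice $M\subset V_a$ of level $\OO_F$ has determinant $-\Delta$. Let $T:=\langle2\rangle\oplus\langle2\Delta\rangle$ and $W:=T\otimes\QQ$. Then $V_a\oplus W$ has the signature and the determinant of the rational span of a K3 lattice. We compare the Hasse invariants.

If $p\nmid\Delta$, both summands contain even unimodular $\ZZ_p$-lattices. This is clear except for $W$ and $p=2$. In that case $M\otimes\ZZ_2$ is even unimodular of rank $20$, so $-\Delta\equiv1\bmod4$, and $W$ contains the even lattice with Gram matrix
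\[\begin{pmatrix}2&1\\1&(\Delta+1)/2\end{pmatrix}.\]
An even unimodular $\ZZ_p$-lattice is determined by its rank and determinant. So the Hasse invariants agree at $p$.

At a ramified prime $\pp$, the two classes give non-isometric quadratic spaces $M_\pp\otimes\QQ_p$ of the same dimension and determinant (Milnor \cite[\S2]{milnor}). By Lemma~\ref{lem-ideal}.a we can thus choose $a$ such that the Hasse invariants agree at all $p\neq p_0$. By the product formula they agree at $p_0$ as well.

Now \eqref{eq-maximal} gives a K3 lattice $\Lambda\supseteq M\oplus T$. It is invariant under $g:=\lambda^2\oplus1$, because $(\lambda^2-1)M^\vee\subseteq M$. As $T$ contains a vector of square $2$, this is a model for $\lambda^2$ with $E=0$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{main}.}
Put $k_0:=2k_1$. Part a) follows from Propositions~\ref{prop-18} and~\ref{prop-positive}. Part b) follows from Proposition~\ref{prop-20} and from Proposition~\ref{prop-positive} applied to $\lambda^2$.
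\hfill$\Box$

\section{The degrees $6$ and $14$}

We turn to the exceptional Salem numbers.

\medskip\noindent
{\bf Proof of Theorem~\ref{thm-exceptional}.a.}
Let $j=j(\lambda)$, and let $\ii$ be an inert prime dividing $\lambda^j-1$. Lemma~\ref{lem-ideal}.b gives a Lorentzian ideal lattice $M$ of level $\ii$. By \eqref{eq-dual}, $\lambda^j$ acts trivially on $M^\vee/M$. So $\lambda^j$ has a model by Lemma~\ref{lem-extend}, and the first claim follows from Proposition~\ref{prop-positive}.

Suppose that $\lambda^k$ is realized, and let $f$ be the corresponding isometry of $\Lambda=H^2(X,\ZZ)$. Its characteristic polynomial is the product of the minimal polynomial of $\lambda^k$ and a product $\Psi$ of cyclotomic polynomials $\Phi_m$. Here $\varphi(m)\leq16$, so $m\leq60$. Let $V\subset\Lambda\otimes\QQ$ be the subspace that belongs to the first factor. Since $X$ is projective, $V$ lies in $\NS(X)\otimes\QQ$ and has signature $(1,d-1)$. It is a line over $K$.

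Assume that $60k<j$. Then all primes of $F$ that are not coprime to $\Psi(\lambda^k)$ are split. For a prime $p$, write $\Lambda\otimes\ZZ_p=\Lambda_1\oplus\Lambda_2$, where $\Psi(f)$ is invertible on $\Lambda_1$ and nilpotent on $\Lambda_2/p\Lambda_2$. This sum is orthogonal, because the adjoint of $\Psi(f)$ is $\pm f^{-\deg\Psi}\Psi(f)$. Hence $\Lambda_1$ is even and unimodular. The space $V\otimes\QQ_p$ is the orthogonal sum of $\Lambda_1\otimes\QQ_p$ and of completions of $V$ at split primes, and the latter are sums of hyperbolic planes.

Thus $V\otimes\QQ_p$ contains an even unimodular lattice of full rank for every $p$, and so does $V$. This forces $d\equiv2\bmod8$, a contradiction.
\hfill$\Box$

\medskip
We use hypothesis (H) of \cite{schinzel} in the following form: finitely many irreducible polynomials in $\ZZ[z]$, with positive leading coefficients and constant term $1$, simultaneously take prime values at infinitely many positive integers.

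\medskip\noindent
{\bf Proof of Theorem~\ref{thm-exceptional}.b.}
Fix $m_0\geq3$. We construct an exceptional $\lambda$ of degree $6$ with $j(\lambda)>m_0$. Let $t_0(y):=y^3+y^2-4y-5$. Then
\[t_0(x+x^{-1})=-(x^3-x-1)(x^{-3}-x^{-1}-1).\]
So $t_0<0$ on $[-2,2]$, $t_0(\pm2)=-1$, and $y^2-4$ is a non-zero square in the cubic field $\QQ[y]/(t_0)$.

Choose an open interval $J\subset(0,1)$ that contains no number $\zeta+\zeta^{-1}$, where $\zeta$ is a root of unity of order at most $m_0$. Choose integers $\ell\geq5$ and $\ell'$ with $\ell'/\ell\in J$, so large that
\[P(y):=4-y^2-(\ell y-\ell')^2\]
is negative on $[-2,2]\setminus J$. Put
\[t_s(y):=t_0(y)+s(\ell'y-4\ell)+s^2P(y),\qquad \alpha_\pm:=2\ell\mp\ell',\qquad u_\pm:=1+\alpha_\pm s .\]
Then $t_s(\pm2)=-u_\pm^2$, and $t_s<0$ on $[-2,2]\setminus J$ for all $s\geq0$. Since $P(\ell'/\ell)>0$, for large integers $s$ the monic cubic $t_s$ has two distinct roots in $J$ and a root $\tau>2$. It is irreducible, since the roots in $J$ are not integers and differ by less than $1$. So $\tau=\lambda+\lambda^{-1}$ for a Salem number $\lambda$ of degree $6$.

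Substituting $\alpha_\pm s\equiv-1$, we find
\begin{equation}\label{eq-kappa}
\alpha_\pm^2\,t_s'(\pm2)\equiv\kappa_\pm\bmod u_\pm,\qquad\kappa_\pm:=\alpha_\pm^2t_0'(\pm2)-\alpha_\pm\ell'+P'(\pm2).
\end{equation}
We have $\kappa_\pm\equiv\mp4\bmod\alpha_\pm$, so $\kappa_\pm\neq0$.

For $3\leq m\leq m_0$ let $G_m(s)\in\ZZ[s]$ be the product of the values $t_s(\zeta+\zeta^{-1})$, where $\zeta$ runs over the primitive $m$-th roots of unity up to inversion. Let $D_0:=\prod_m|G_m(0)|$. Choose a positive multiple $D$ of $8\,m_0!\,\kappa_+\kappa_-D_0$ such that $y^2-4$ is a square in $\QQ_p[y]/(t_s)$ whenever $p\mid D_0$ and $D\mid s$. This is possible by Krasner's lemma.

The polynomials $u_\pm$ and $G_m$ have no zero with $s\geq0$. So, if $G\in\ZZ[s]$ is one of their non-constant irreducible factors, then $G(D^2z)/G(0)$ has positive leading coefficient. It also has constant term $1$ and is congruent to $1$ modulo $D$. By (H) there is a large $s=D^2z$ with the following two properties:
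\begin{itemize}
\item $u_+$ and $u_-$ are primes congruent to $1$ modulo $D$;
\item every prime factor of $G_m(s)$ divides $D_0$ or is congruent to $1$ modulo $D$.
\end{itemize}

Let $\pp$ be a prime of $F$ dividing $\tau\mp2$. It lies above $u_\pm$. By \eqref{eq-kappa} and quadratic reciprocity, $t_s'(\pm2)$ and $-1$ are non-zero squares modulo $u_\pm$. By Hensel's lemma $F_\pp=\QQ_{u_\pm}$, and $u_\pm^2/(\tau\mp2)$ is a unit congruent to $t_s'(\pm2)$. Hence $\tau^2-4$ is a square in $F_\pp$, that is, $\pp$ splits. By \eqref{eq-different} no prime is ramified, so $\lambda$ is exceptional.

Finally, suppose that $\lambda$ has order $m\leq m_0$ modulo an inert prime $\pp\mid p$. By the previous paragraph $m\geq3$, and so $p\mid G_m(s)$. All primes above the divisors of $D_0$ split, hence $p\equiv1\bmod m$. On the other hand $\lambda^{\Nm(\pp)}\equiv\lambda^{-1}\bmod\pp$, so $m$ divides $\Nm(\pp)+1$. This gives $m\mid2$, a contradiction.
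\hfill$\Box$

\section{Examples}\label{sec-examples}

We show that neither restriction on $k$ in Theorem~\ref{main} can be omitted. Obstructions in degrees $18$ and $20$ for non-projective surfaces are studied in \cite{bayer,takada}.

\begin{proposition}
Infinitely many Salem numbers of degree $18$ are not realized.
\end{proposition}
\begin{proof}
For a large integer $c$ consider
\[t(y)=y^2(y^2-1)(y^2-3)(y^2-4)(y-c)-1 .\]
It has one root greater than $2$, and two roots in each of the intervals $\pm(0,1)$ and $\pm(\sqrt3,2)$. If it were reducible, it would vanish at some $\zeta+\zeta^{-1}$ of degree at most $8$, with $\zeta$ a root of unity. This happens for only finitely many $c$. So $t$ defines a Salem number $\lambda$ of degree $18$.

Suppose that $\lambda$ is realized by an isometry $f$ with characteristic polynomial $S\Psi$. If $f$ has no eigenvalue $\pm1$, then $|S(1)\Psi(1)|$ and $|S(-1)\Psi(-1)|$ are squares \cite{gm}. As $|S(\pm1)|=1$, this excludes $\Psi=\Phi_5,\Phi_8,\Phi_{10}$. So $\Psi$ is a product of polynomials $\Phi_m$ with $m\mid12$, and their resultants with $S$ are $\pm1$. Hence $\ker S(f)$ is an even unimodular lattice of signature $(1,17)$. The isometry $f$ has infinite order on it and preserves the Weyl chamber determined by an ample class. But the symmetry group of this chamber is finite by Vinberg \cite{vinberg}.
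\end{proof}

\begin{proposition}
Let $d=20$, and suppose that $S(1)$ and $S(-1)$ have odd $5$-adic valuation. Then no odd power of $\lambda$ is realized. There are infinitely many such $\lambda$.
\end{proposition}
\begin{proof}
Suppose that $\lambda^k$, with $k$ odd, is realized by an isometry $f$ of $\Lambda=H^2(X,\ZZ)$. The transcendental lattice has rank $2$, and $f$ acts on it as a rotation, with characteristic polynomial $\Psi$. Choose $\eta=\pm1$ with $1\leq\Psi(\eta)\leq4$. The quotient $(\lambda^k-\eta)/(\lambda-\eta)$ is a power of $\lambda$ times an element of $F$, so its norm is a square. Thus $\det(f-\eta)$ has odd $5$-adic valuation.

Consider the orthogonal summand of $\Lambda\otimes\ZZ_5$ on which $f-\eta$ is nilpotent modulo $5$. There $f-\eta$ differs by an invertible factor from $f-f^{-1}$. The latter is skew-adjoint on a unimodular lattice, so its determinant has even valuation. This is a contradiction.

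To obtain examples, take a real monic polynomial $P$ of degree $9$ with simple roots, all in $(-2,2)$. For large $c$, move the lower coefficients of $y^{10}-cP(y)$ by a bounded amount to get an integer polynomial $t$ that is Eisenstein at $2$ and satisfies $t(\pm2)\equiv5\bmod25$. Then $t$ has nine roots in $(-2,2)$ and one root greater than $2$, and $S(\pm1)=t(\pm2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bw} A.~Baker and G.~W\"ustholz, \emph{Logarithmic forms and group varieties}, J. Reine Angew. Math. \textbf{442} (1993), 19--62.

\bibitem{bayer} E.~Bayer-Fluckiger, \emph{Automorphisms of K3 surfaces, signatures, and isometries of lattices}, arXiv preprint, 2022.

\bibitem{bt} E.~Bayer-Fluckiger and L.~Taelman, \emph{Automorphisms of even unimodular lattices and equivariant Witt groups}, J. Eur. Math. Soc. \textbf{22} (2020), 3467--3490.

\bibitem{brandhorst} S.~Brandhorst, \emph{On the stable dynamical spectrum of complex surfaces}, Math. Ann. \textbf{377} (2020), 421--434.

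\bibitem{gm} B.~H. Gross and C.~T. McMullen, \emph{Automorphisms of even unimodular lattices and unramified Salem numbers}, J. Algebra \textbf{257} (2002), 265--290.

\bibitem{huybrechts} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{kneser} M.~Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957), 241--250.

\bibitem{mcmullen16} C.~T. McMullen, \emph{Automorphisms of projective K3 surfaces with minimum entropy}, Invent. Math. \textbf{203} (2016), 179--215.

\bibitem{milnor} J.~Milnor, \emph{On isometries of inner product spaces}, Invent. Math. \textbf{8} (1969), 83--97.

\bibitem{omeara} O.~T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{schinzel} A.~Schinzel and W.~Sierpi\'nski, \emph{Sur certaines hypoth\`eses concernant les nombres premiers}, Acta Arith. \textbf{4} (1958), 185--208.

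\bibitem{takada} Y.~Takada, \emph{Lattice isometries and K3 surface automorphisms: Salem numbers of degree 20}, J. Number Theory \textbf{252} (2023).

\bibitem{vinberg} E.~B. Vinberg, \emph{Some arithmetical discrete groups in Loba\v{c}evski\u{\i} spaces}, in: Discrete subgroups of Lie groups and applications to moduli, Oxford University Press, 1975, 323--348.

\end{thebibliography}
\end{document}
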